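\documentclass[12pt]{amsart}
\usepackage[top=1.08in,left=1.2in,bottom=1.08in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\Var{\mathbf{Var}}
\newcommand\one{\mathbf 1}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
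\newcommand\msf{\mathsf}
\newcommand\op[1]{\|#1\|_{\mathrm{op}}}

\begin{document}

\title[Complete Expansions and Rigidity for 2D Anderson Models]{Complete Small Time Expansions and Eigenvalue Rigidity for Anderson Models on Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Anderson Hamiltonian (AH) and parabolic Anderson model (PAM) with white noise on an arbitrary bounded open set $D\subset\R^2$. Gaudreau Lamarre and Pan found the first correction to the mean of the AH's exponential trace and of the PAM's mass, and they asked for a complete expansion. We give one that converges almost surely for all small times. We identify the joint limit law of its terms and prove an exact law of the iterated logarithm for its remainders. We also show that the noise moves the $n^{\mathrm{th}}$ eigenvalue by $O(\sqrt{n\log n})$, which is optimal for general $D$, and by $O(n^{1/4}\sqrt{\log n})$ if $\partial D$ is smooth. Among the consequences are:

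\noindent(i) On every $D$, the centered trace converges almost surely to a multiple of the integral of the noise over $D$.

\noindent(ii) If $\partial D$ is smooth, then the next fluctuation has order $t^{1/4}$ and is governed by the length of $\partial D$.

\noindent(iii) The sharp Weyl remainder and Ivrii's two-term Weyl law hold almost surely for the AH, under the same hypotheses as for the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Anderson Models}

Throughout, $D\subset\R^2$ is a nonempty bounded open set with area $\msf A$, and $\xi$ is a standard white noise on $\R^2$. Write $p_t(x)=\e^{-|x|^2/2t}/2\pi t$ and $\xi_\eps=\xi*p_{\eps/2}$. Set
\[H_{\ka,\eps}=-\tfrac12\Delta+\ka\xi_\eps,\qquad \msf c_{\ka,\eps}=\tfrac{\ka^2}{2\pi}\log(1/\eps),\]
where the operator has form domain $H^1_0(D)$. The Anderson Hamiltonian (AH) is the limit of $H_{\ka,\eps}+\msf c_{\ka,\eps}$, in the following sense.

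\begin{assumption}\label{A}
The random self-adjoint operator $H_\ka$ on $L^2(D)$ has eigenvalues $\la_1(H_\ka)\le\la_2(H_\ka)\le\cdots\to\infty$ and an orthonormal basis of eigenfunctions $\psi_n(H_\ka)$. For each $n$ and suitable choices of eigenfunctions, $\la_n(H_{\ka,\eps})+\msf c_{\ka,\eps}\to\la_n(H_\ka)$ and $\|\psi_n(H_{\ka,\eps})-\psi_n(H_\ka)\|\to0$ in probability as $\eps\to0$.
\end{assumption}

This is the standing assumption of \cite[Section 4]{GLP}, and we keep it throughout. The construction on arbitrary bounded open sets is due to Matsuda and van Zuijlen \cite{MvZ}. We write $H_0=-\frac12\Delta$. The parabolic Anderson model (PAM) is $u_\ka(t,\cdot)=\e^{-tH_\ka}\one_D$. The exponential trace and the mass are
\[\msf T_\ka(t)=\sum_{n\ge1}\e^{-t\la_n(H_\ka)},\qquad
\msf M_\ka(t)=\sum_{n\ge1}\e^{-t\la_n(H_\ka)}\langle\psi_n(H_\ka),\one_D\rangle^2.\]

\subsection{Main Results}

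Gaudreau Lamarre and Pan \cite[Theorem 1.3]{GLP} proved that, as $t\to0$,
\begin{equation}\label{old}
\begin{aligned}
\E[\msf T_\ka(t)]&=\msf T_0(t)+\tfrac{\ka^2\msf A}{4\pi^2}\log t+o(\log t),&\Var[\msf T_\ka(t)]&=O(1),\\
\E[\msf M_\ka(t)]&=\msf M_0(t)+\tfrac{\ka^2\msf A}{2\pi}t\log t+o(t\log t),&\Var[\msf M_\ka(t)]&=O(t^2).
\end{aligned}
\end{equation}
In \cite[Open Problem 3.1]{GLP} they ask whether $\msf T_\ka-\msf T_0$ has a complete expansion into random terms of decreasing size, and what the joint law of those terms is. Our first theorem answers both questions, for the trace and the mass at once.

\begin{notation}
In the \emph{trace case}, $X$ is a planar Brownian bridge from $0$ to $0$ on $[0,1]$, $\theta=0$, and $\msf F_\ka(t)=2\pi t\,\msf T_\ka(t)$. In the \emph{mass case}, $X$ is a planar Brownian motion from $0$ on $[0,1]$, $\theta=1$, and $\msf F_\ka(t)=\msf M_\ka(t)$. In both cases $X$ is independent of $\xi$, and
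\[\varrho_\ka(t)=\e^{\ka^2t(\log t-\theta)/2\pi},\qquad\chi_{t,x}=\one_{\{x+\sqrt tX([0,1])\subset D\}},\qquad \ell=\int_0^1\de_{X(r)}\dd r.\]
Let $\ga$ be the centered self-intersection local time of $X$ (Lemma \ref{L:ILT}). For a functional $w$ of $X$, let $\varphi_n[w]\in L^2(\R^{2n})$ be the density of the signed measure $\E[w\,\ell^{\otimes n}]$ (Lemma \ref{L:ker}). Let $I_n$ be the $n$-fold Wiener--It\^o integral with respect to $\xi$, and let
\[U_{t,x}\varphi(y_1,\dots,y_n)=t^{-n/2}\varphi\big(\tfrac{y_1-x}{\sqrt t},\dots,\tfrac{y_n-x}{\sqrt t}\big).\]
We use $\|\cdot\|$ for $L^2$ norms of functions and $\|\cdot\|_p$ for $L^p$ norms of random variables.
\end{notation}

\begin{definition}
For integers $k\ge0$ and $n,m\ge1$, let
\begin{gather*}
b_k(t)=\frac1{k!}\int_D\E[\chi_{t,x}\ga^k]\dd x,\qquad
f_{n,k}(t)=\frac1{n!\,k!\sqrt t}\int_DU_{t,x}\varphi_n[\chi_{t,x}\ga^k]\dd x,\\
Z_m(t)=(-1)^m\sum_{n+2k=m,\ n\ge1}I_n\big(f_{n,k}(t)\big).
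\end{gather*}
With the convention that $b_k=0$ for noninteger $k$, the $m^{\mathrm{th}}$ term of our expansion is
\[\msf a_m(t)=\ka^mt^{(m+1)/2}\big(Z_m(t)+\ka\,b_{(m+1)/2}(t)\big).\]
\end{definition}

\begin{definition}
Define $\Psi_{n,k}\in L^2(\R^{2n-2})$ and its unitary dilations $\Psi_{n,k}^t$ by
\[\Psi_{n,k}(y_2,\dots,y_n)=\frac1{n!\,k!}\int_{\R^2}\varphi_n[\ga^k](z,z+y_2,\dots,z+y_n)\dd z\]
and $\Psi_{n,k}^t=t^{-(n-1)/2}\Psi_{n,k}(\cdot/\sqrt t)$. Take white noises $\eta_n$ on $\R^{2n-2}$, $n\ge2$, that are independent of each other and of $\xi$. Set
\[\mathcal Z_m(u)=\sum_{n+2k=m,\ n\ge2}\sqrt{n!}\;\eta_n\big(\Psi^{\exp u}_{n,k}\big),\quad u\in\R,\qquad\sigma_m^2=\Var[\mathcal Z_m(0)].\]
Finally, let $\mu_{2k+1}=\E[\ga^k]/k!$ and $\mu_{2k}=0$.
\end{definition}

The $\mathcal Z_m$ are jointly stationary Gaussian processes whose law does not depend on $D$ or $\ka$. We have $\mathcal Z_1=0$. For $m\ge2$ we have $\sigma_m>0$, because $\int\Psi_{m,0}=1/m!$.

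\begin{theorem}\label{T1}
Let $D$ be any nonempty bounded open set, and let $\ka>0$. The $Z_m$ have continuous versions, and the following hold in both the trace and mass cases.
\begin{enumerate}[(1)]
\item There is a constant $c=c(D)>0$ such that, almost surely, for all $t\in(0,c/\ka^2)$,
\begin{equation}\label{main}
\msf F_\ka(t)=\varrho_\ka(t)\Big(\msf F_0(t)+\sum_{m=1}^\infty\msf a_m(t)\Big).
\end{equation}
The series converges absolutely. Moreover, $|b_k(t)|\le C^{k+1}$ and $\|Z_m(t)\|_2\le C^m$ for some $C=C(D)$.
\item As $t\to0$, one has $b_k(t)\to\msf A\,\E[\ga^k]/k!$, and $Z_1(t)\to-\xi(\one_D)$ almost surely and in $L^2$.
\item As $t\to0$, jointly with $\xi(\one_D)$ and locally uniformly in $u\in\R$,
\[\big(Z_m(t\e^u)\big)_{m\ge1}\longrightarrow\big(\sqrt{\msf A}\,\mathcal Z_m(u)-\mu_m\,\xi(\one_D)\big)_{m\ge1}\qquad\text{in distribution}.\]
\item For every $N\ge2$ and either choice of sign,
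\[\limsup_{t\to0}\frac{\pm\sum_{m\ge N}\msf a_m(t)}{t^{(N+1)/2}\sqrt{2\log\log(1/t)}}=\ka^N\sigma_N\sqrt{\msf A}\qquad\text{almost surely}.\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the form requested in \cite{GLP}, \eqref{main} reads $\msf T_\ka-\msf T_0=\sum_{m\ge0}\tilde{\msf a}_m$, where $\tilde{\msf a}_0=(\varrho_\ka-1)\msf T_0\sim\frac{\ka^2\msf A}{4\pi^2}\log t$ and $\tilde{\msf a}_m=\varrho_\ka\msf a_m/2\pi t$ for $m\ge1$. By (2) and (3), $t^{-(m-1)/2}\tilde{\msf a}_m$ has a nondegenerate Gaussian limit for each $m\ge1$. Hence $\tilde{\msf a}_{m+1}/\tilde{\msf a}_m\to0$ in probability for every $m\ge0$. The terms with $m\ge2$ change sign infinitely often, so (4) is the appropriate pathwise statement.
\end{remark}

The trace averages over a spectral window of width $1/t$. Our second theorem removes this averaging.

\begin{theorem}\label{T2}
Let $\ka>0$ and $d_n=\la_n(H_\ka)-\la_n(H_0)$. Each of the following holds almost surely as $n\to\infty$, with deterministic implied constants.
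\begin{enumerate}[(1)]
\item For every nonempty bounded open set $D$, $d_n=O(\sqrt{n\log n})$.
\item If $\partial D$ is smooth, then $d_n=O(n^{1/4}\sqrt{\log n})$. If $D$ is a square, then $|d_n|\le n^{o(1)}$.
\item For a certain bounded simply connected $D$, $\limsup_n|d_n|/\sqrt{n\log n}>0$. Thus (1) is optimal.
\end{enumerate}
\end{theorem}

\subsection{Outline of Applications}

Section \ref{S:app} contains three corollaries.
\begin{enumerate}[(i)]
\item {\bf Constant Order.} Corollary \ref{C1} turns \eqref{old} into almost sure asymptotics and identifies the random term, with no hypothesis on $\partial D$.
\item {\bf Boundary Fluctuations.} Corollary \ref{C2} gives the next two terms when $\partial D$ is smooth.
\item {\bf Weyl Laws.} Corollary \ref{C3} transfers the classical Weyl remainders from $H_0$ to $H_\ka$.
\end{enumerate}

\subsection{Outline of Proof}

Theorem \ref{T1} is proved in three steps.

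\subsubsection{Step 1: Expansion at a Fixed Time}
After Brownian scaling, the Feynman--Kac formula is a power series in $\ka\sqrt t$. Its coefficients are bounded using intersection local times.

\subsubsection{Step 2: Regularity in Time}
When $\partial D$ is arbitrary, it is hard to compare $\chi_{t,x}$ at two nearby times. We instead estimate increments with the spectral theorem, which does not see $\partial D$. We then recover the individual coefficients by analytic continuation in the coupling constant.

\subsubsection{Step 3: Gaussian Approximation}
The kernels $f_{n,k}(t)$ with $n\ge2$ have operator norm $O(\sqrt t)$. This yields a Gaussian approximation that is accurate enough for a law of the iterated logarithm.

\medskip
For Theorem \ref{T2}, an exponential transform removes the very small scales of the noise. What remains is a Gaussian matrix in the eigenbasis of $H_0$, which we compare with $|H_0-\la|$ by matrix concentration.

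\subsection{Organization}

Sections \ref{S:past} and \ref{S:open} discuss earlier work, applications, and open problems. Section \ref{S:ILT} collects the estimates on intersection local times. Sections \ref{S:1}--\ref{S:3} carry out Steps 1--3. Theorem \ref{T2} is proved in Section \ref{S:eig}, and the corollaries in Section \ref{S:cor}.

\section{Past Results and Applications}\label{S:past}

\subsection{Past Results}

\subsubsection{Small Time}
The closest work is \cite{GLP}, where the factor $\varrho_\ka$ and the formula $\E[\msf F_\ka(t)]=\varrho_\ka(t)\int_D\E[\chi_{t,x}\e^{\ka^2t\ga}]\dd x$ already appear. The sequel \cite{GLP2} finds the leading asymptotics of the mean and standard deviation of the mass for a class of fractional noises. In our setting it gives $\Var[\msf M_\ka(t)]\sim\ka^2\msf At^2$. Djellouli and Gaudreau Lamarre \cite{DGL} determine, up to constants, the covariance of traces for operators with a confining potential. These results concern the first two moments. On closed surfaces, Bailleul, Dang, and Mouzard \cite{BDM} obtain the leading term of the trace almost surely, with error $O(t^{-1/2-\eps})$.

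Step 1 adapts the fixed-time chaos expansion of the PAM on $\R^2$ due to Gu and Huang \cite{GH}. That expansion builds on the moment formulas of Gu and Xu \cite{GX}. The self-intersection local time of the bridge is taken from Matsuda \cite{Mat}.

\subsubsection{Large Eigenvalues}
The Weyl laws of Mouzard \cite{Mou} and of Matsuda and van Zuijlen \cite{MvZ} give $d_n=o(n)$. We are not aware of an earlier sharp remainder or two-term law for the planar AH. Such laws are known for deterministic potentials with Kato-class singularities \cite{FS,HS,HWZ}, a class that does not contain white noise. High-energy asymptotics for white noise on an interval are in \cite{DJY}. The use of randomness to improve spectral inclusion bounds on compact manifolds appears in \cite{CMS}, for Anderson-type potentials that are functions. The exponential transform that we use comes from \cite{HL,GUZ,MvZ}.

\subsection{Applications}\label{S:app}

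\subsubsection{Constant Order}

\begin{corollary}\label{C1}
For every $D$, almost surely and in $L^2$ as $t\to0$,
\begin{align*}
\msf T_\ka(t)&=\big(1+\tfrac{\ka^2}{2\pi}t\log t\big)\msf T_0(t)-\tfrac\ka{2\pi}\xi(\one_D)+o(1),\\
\msf M_\ka(t)&=\big(1+\tfrac{\ka^2}{2\pi}t\log t\big)\msf M_0(t)-\big(\tfrac{\ka^2\msf A}{2\pi}+\ka\,\xi(\one_D)\big)t+o(t).
\end{align*}
In particular, $\Var[\msf T_\ka(t)]\to\ka^2\msf A/4\pi^2$.
\end{corollary}

In \cite[Section 2.2]{GLP}, the area, the boundary length, the Minkowski dimension, and $\ka^2$ are recovered along sequences $t_n$ that vanish sufficiently fast. Corollary \ref{C1} shows that the same limits hold as $t\to0$ without restriction. It also shows that, given $D$ and $\ka$, the eigenvalues determine $\xi(\one_D)$.

\subsubsection{Boundary Fluctuations}

\begin{corollary}\label{C2}
Let $\partial D$ be smooth with length $\msf L$. In the trace case, set $q_t(x)=\one_D(x)\Prob[\chi_{t,x}=0]$. Almost surely, as $t\to0$,
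\begin{multline*}
\msf T_\ka(t)=\msf T_0(t)+\tfrac{\ka^2\msf A}{4\pi^2}\log t-\tfrac\ka{2\pi}\xi(\one_D)+\tfrac\ka{2\pi}\xi(q_t)\\
-\tfrac{\ka^2\msf L}{8\pi\sqrt{2\pi}}\sqrt t\log t+O\big(\sqrt{t\log\log(1/t)}\big),
\end{multline*}
and
\[\limsup_{t\to0}\frac{\pm\,\xi(q_t)}{t^{1/4}\sqrt{\log\log(1/t)}}=\Big(\frac{\sqrt\pi\,\msf L}2\Big)^{1/2}.\]
The process $u\mapsto(t\e^u)^{-1/4}\xi(q_{t\e^u})$ converges in distribution to the centered stationary Gaussian process with covariance $\frac{\sqrt\pi\,\msf L}4\cosh(\frac{u-u'}2)^{-1/2}$.
\end{corollary}

\subsubsection{Weyl Laws}
Let $\msf N_\ka(\la)=\#\{n:\la_n(H_\ka)\le\la\}$.

\begin{corollary}\label{C3}
Almost surely, for all large $\la$,
\begin{equation}\label{sandwich}
\msf N_0\big(\la-r(\la)\big)\le\msf N_\ka(\la)\le\msf N_0\big(\la+r(\la)\big).
\end{equation}
Here $r(\la)=C\sqrt{\la\log\la}$ for general $D$, and $r(\la)=C\la^{1/4}\sqrt{\log\la}$ if $\partial D$ is smooth. In the smooth case, $\msf N_\ka(\la)=\frac{\msf A}{2\pi}\la+O(\sqrt\la)$. If in addition the periodic billiard trajectories of $D$ have measure zero, then
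\[\msf N_\ka(\la)=\frac{\msf A}{2\pi}\la-\frac{\msf L}{4\pi}\sqrt{2\la}+o(\sqrt\la).\]
\end{corollary}

\section{Open Problems}\label{S:open}

We do not claim that the exponent $1/4$ in Theorem \ref{T2}-(2) is optimal.

\begin{openproblem}
What is the best exponent for smooth planar domains?
\end{openproblem}

Like $\msf T_0$ in \eqref{old}, the deterministic coefficients $b_k$ are given exactly, and we do not expand them in terms of the geometry of $\partial D$.

\begin{openproblem}
For smooth $\partial D$, expand $b_k(t)$ in powers of $\sqrt t$ and identify the curvature integrals that appear.
\end{openproblem}

We also leave open whether the law of the spectrum determines $D$ \cite[Section 3.2]{GLP}.

\section{Intersection Local Times}\label{S:ILT}

In Sections \ref{S:ILT}--\ref{S:3}, the constants $C,c>0$ may change from line to line. They depend only on $D$ unless we say otherwise. Let $X'$ be an independent copy of $X$, and let
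\[\alpha^\eps=\int_{[0,1]^2}p_\eps\big(X(r)-X'(r')\big)\dd r\dd r',\qquad
\beta^\eps=\int_{0\le r<r'\le1}p_\eps\big(X(r)-X(r')\big)\dd r\dd r'.\]
Write $\ga^\eps=\beta^\eps-\E[\beta^\eps]$.

\begin{lemma}\label{L:ILT}
As $\eps\to0$, $\E[\beta^\eps]=\frac1{2\pi}(\log(1/\eps)-\theta)+o(1)$, and $\ga^\eps$ converges in probability to a limit $\ga$. Moreover,
\begin{equation}\label{expmom}
\sup_{\eps>0}\E\big[\e^{c\alpha^\eps}+\e^{c|\ga^\eps|}\big]<\infty.
\end{equation}
Consequently $\ga^\eps\to\ga$ in every $L^p$, $\E[\ga]=0$, and $\|(\ga^\eps)^k\|_4\vee\|\ga^k\|_4\le C^{k+1}k!$.
\end{lemma}

\begin{proof}
The two limits are known; see \cite[Theorem 2.4.1]{Chen} for the motion, \cite[Lemma 3.4 and Theorem 3.7]{Mat} for the bridge, and the summary in \cite[Section 5]{GLP}. For Brownian motion, the bound on $\alpha^\eps$ is in \cite[Theorem 2.2.9]{Chen} and \cite[Lemma A.1]{GX}. Since we need both tails of $\ga^\eps$, we recall how the rest follows, using Le Gall's argument \cite{LG}.

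For Brownian motion, the dyadic decomposition of $\{r<r'\}$ into squares gives $\ga^\eps=\sum_{j\ge1}\Gamma_j$. Here $\Gamma_j$ is a sum of $2^{j-1}$ independent copies of $2^{-j}(\alpha^{2^j\eps}-\E[\alpha^{2^j\eps}])$. Hence $\E[\e^{a\Gamma_j}]\le\e^{Ca^22^{-j}}$ for $|a|\le c2^j$. H\"older's inequality with exponents proportional to $2^{j/2}$ bounds $\E[\e^{a\ga^\eps}]$ for small $|a|$.

On $[0,s]$, the law of the bridge has density at most $1/(1-s)$ with respect to Wiener measure. Cutting both bridges in half and reversing the second halves therefore gives the bound on $\alpha^\eps$. For $\ga^\eps$, cut $[0,1]$ into quarters. Any two quarters lie in an arc of length $3/4$ of $\R/\mathbb Z$, and the increments of the bridge are invariant under rotations of this circle. So the contribution of each pair of quarters to $\beta^\eps$ has a law that is bounded by $4$ times the law of a Brownian counterpart. After centering, that counterpart has a bounded two-sided exponential moment by the previous paragraph. This gives \eqref{expmom} for the bridge.
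\end{proof}

For a symmetric $f\in L^2((\R^2)^n)$ with $n\ge2$, let $\op f$ be the supremum of $|\langle f,h\otimes h'\rangle|$ over $1\le r<n$ and unit vectors $h\in L^2((\R^2)^r)$ and $h'\in L^2((\R^2)^{n-r})$. Set $\op f=0$ if $n=1$.

\begin{lemma}\label{L:ker}
Let $n\ge1$.
\begin{enumerate}[(1)]
\item If $w$ is a square-integrable functional of $X$, then $\E[w\,\ell^{\otimes n}]$ has a symmetric density, and $\|\varphi_n[w]\|\le C^n\sqrt{n!}\,\|w\|_2$.
\item For a measurable family $(w_x)_{x\in D}$ of functionals, the kernel
\[f=\frac1{n!\sqrt t}\int_DU_{t,x}\varphi_n[w_x]\dd x\]
satisfies
\[\|I_n(f)\|_2\le C^n\Big(\int_D\|w_x\|_4^2\dd x\Big)^{1/2},\qquad\op f\le C^n\sqrt t\,\sup_x\|w_x\|_4.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The convolution of $\E[w\,\ell^{\otimes n}]$ with $p_{\eps/2}^{\otimes n}$ has squared $L^2$ norm
\[\E\big[w(X)\overline{w(X')}(\alpha^\eps)^n\big]\le\|w\|_2^2\,\|(\alpha^\eps)^n\|_2\le C^nn!\,\|w\|_2^2,\]
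by \eqref{expmom}. Let $\eps\to0$ and use weak compactness.

(2) Write $w_x=\sum_{R\ge1}w_x^R$, where $w_x^R=w_x\one_{\{R-1\le\sup|X|<R\}}$. Then $\|w_x^R\|_2\le C\e^{-cR^2}\|w_x\|_4$. The function $\phi_x=U_{t,x}\varphi_n[w^R_x]$ is supported in $B_x^n$, where $B_x$ is the ball of radius $R\sqrt t$ about $x$. A given point of $\R^2$ lies in $B_x$ for a set of $x$ of area $\pi R^2t$. By the Cauchy--Schwarz inequality,
\[\Big\|\int_D\phi_x\dd x\Big\|^2\le\pi R^2t\int_D\|\phi_x\|^2\dd x.\]
Likewise, for unit vectors $h$ and $h'$,
\[\int_D|\langle\phi_x,h\otimes h'\rangle|\dd x\le\sup_x\|\phi_x\|\int_D\|h\one_{B_x^r}\|\,\|h'\one_{B_x^{n-r}}\|\dd x\le\pi R^2t\sup_x\|\phi_x\|.\]
Apply (1), sum over $R$, and recall that $\|I_n(f)\|_2=\sqrt{n!}\,\|f\|$.
\end{proof}

The two lemmas give
\begin{equation}\label{basic}
|b_k(t)|\le C^{k+1},\qquad\|Z_m(t)\|_2\le C^m,\qquad\op{f_{n,k}(t)}\le C^{n+k}\sqrt t.
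\end{equation}
For each $x\in D$, $\chi_{t,x}\to1$ almost surely as $t\to0$, so $b_k(t)\to\msf A\,\E[\ga^k]/k!$. The kernels have a similar limit.

\begin{lemma}\label{L:lim}
In the coordinates $y_1$ and $y'=(y_2-y_1,\dots,y_n-y_1)$,
\[\lim_{t\to0}\big\|f_{n,k}(t)-\one_D\otimes\Psi_{n,k}^t\big\|=0.\]
For $n=1$, $\Psi^t_{1,k}$ is understood as the number $\E[\ga^k]/k!$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:ker}-(2) and dominated convergence, we may replace $\chi_{t,x}$ by $1$ in $f_{n,k}(t)$. With $\varphi=\varphi_n[\ga^k]/n!k!$, the resulting kernel is
\[t^{-(n-1)/2}\int_{\R^2}\one_D(y_1-\sqrt tz)\,\varphi(z,z+y'/\sqrt t)\dd z,\]
where $z$ is added to each component of $y'/\sqrt t$. By Minkowski's inequality, its distance to $\one_D\otimes\Psi^t_{n,k}$ is at most
\[\int_{\R^2}\|\one_D(\cdot-\sqrt tz)-\one_D\|\,\|\varphi(z,\cdot)\|\dd z.\]
The decomposition over $R$ in the previous proof gives $\int\|\varphi(z,\cdot)\|\dd z<\infty$. Thus $\Psi_{n,k}\in L^2$, and the last display tends to zero by dominated convergence.
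\end{proof}

\section{Theorem \ref{T1} Step 1: Expansion at a Fixed Time}\label{S:1}

Fix $g_0>0$ so small that, for complex $|g|\le g_0$, the series
\begin{equation}\label{S}
S(t,x;g)=\sum_{n,k\ge0}\frac{(-g)^ng^{2k}}{n!\,k!}I_n\big(U_{t,x}\varphi_n[\chi_{t,x}\ga^k]\big),\qquad Z(t;g)=\sum_{m\ge1}g^mZ_m(t)
\end{equation}
converge geometrically in $L^2(\Prob)$, uniformly in $t$ and $x$. Here the integral for $n=0$ means $\E[\chi_{t,x}\ga^k]$. Such a $g_0$ exists by Lemmas \ref{L:ILT} and \ref{L:ker}. By definition,
\begin{equation}\label{intS}
\int_DS(t,x;g)\dd x=\sum_{k\ge0}g^{2k}b_k(t)+\sqrt t\,Z(t;g).
\end{equation}

For $\ka\in\R$ and $\eta>0$, let $v_{\ka,\eta}(t,x)$ denote $2\pi t\,\e^{-tH_{\ka,\eta}}(x,x)$ in the trace case and $\e^{-tH_{\ka,\eta}}\one_D(x)$ in the mass case.

\begin{lemma}\label{L:fixed}
If $|\ka|\sqrt t\le g_0$, then as $\eta\to0$,
\[\e^{-t\msf c_{\ka,\eta}}v_{\ka,\eta}(t,x)\to\varrho_\ka(t)S(t,x;\ka\sqrt t)\qquad\text{in }L^2(\Prob\otimes\mathrm dx).\]
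Moreover, for each such $t$ and $\ka>0$, \eqref{main} holds almost surely.
\end{lemma}

\begin{proof}
Let $\eps=\eta/t$ and $g=\ka\sqrt t$. The Feynman--Kac formula and Brownian scaling give
\[v_{\ka,\eta}(t,x)=\E_X\big[\chi_{t,x}\e^{-g\xi(h)}\big],\qquad h=U_{t,x}(p_{\eps/2}*\ell),\]
where $\E_X$ averages over $X$ only. Since $\|h\|^2=2\beta^\eps$, we have
\[\e^{-g\xi(h)}=\e^{g^2\beta^\eps}\sum_{n\ge0}\frac{(-g)^n}{n!}I_n(h^{\otimes n}).\]
For fixed $\eps$, the variable $\beta^\eps$ is bounded, so we may exchange $\E_X$ with the sum and the stochastic integrals. It follows that $\e^{-g^2\E[\beta^\eps]}v_{\ka,\eta}(t,x)$ is the first series in \eqref{S}, with $\varphi_n[\chi_{t,x}\ga^k]$ replaced by $p_{\eps/2}^{\otimes n}*\varphi_n[\chi_{t,x}(\ga^\eps)^k]$. By Lemmas \ref{L:ILT} and \ref{L:ker}, these terms obey the same geometric bounds uniformly in $\eps$ and $x$, and each converges in $L^2$ as $\eps\to0$. Lemma \ref{L:ILT} also gives $g^2\E[\beta^\eps]-t\msf c_{\ka,\eta}\to\log\varrho_\ka(t)$. This proves the first claim.

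Now let $F_\eta(t)=\e^{-t\msf c_{\ka,\eta}}\int_Dv_{\ka,\eta}(t,x)\dd x$, and expand it over the spectrum of $H_{\ka,\eta}$. By Assumption \ref{A}, each term converges in probability to the corresponding term of $\msf F_\ka(t)$. The terms with index larger than $N$ sum to at most
\[2\,\e^{-t(\la_N(H_{\ka,\eta})+\msf c_{\ka,\eta})/2}F_\eta(t/2).\]
Here $F_\eta(t/2)$ stays bounded in $L^2$ as $\eta\to0$, and $\la_N(H_\ka)\to\infty$ as $N\to\infty$. Therefore $F_\eta(t)\to\msf F_\ka(t)$ in probability. Since $b_0=\msf F_0$, \eqref{main} follows from \eqref{intS}.
\end{proof}

\section{Theorem \ref{T1} Step 2: Regularity in Time}\label{S:2}

\subsection{A H\"older Estimate}

\begin{lemma}\label{L:holder}
There is a $\nu>0$ such that for all $t>0$, $\de\in(0,1]$, and $m\ge1$,
\[\big\|Z_m\big((1+\de)t\big)-Z_m(t)\big\|_2\le C^m\de^\nu.\]
\end{lemma}

\begin{proof}
Let $t'=(1+\de)t$, let $g$ be real with $|g|\le g_0/2$, and put $\ka=g/\sqrt t$. Only the mollified operators appear in this proof. Set
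\[\Delta_x=S(t',x;\ka\sqrt{t'})-S(t,x;\ka\sqrt t).\]

\emph{Local increments.} Let $\tilde H=H_{\ka,\eta}+\msf c_{\ka,\eta}+\frac{\ka^2}{2\pi}\log t$. Let $\tilde v(r,x)$ be $2\pi t\,\e^{-r\tilde H}(x,x)$ in the trace case and $\e^{-r\tilde H}\one_D(x)$ in the mass case. For every $\la\in\R$,
\begin{equation}\label{elem}
|\e^{-t'\la}-\e^{-t\la}|\le C\de\,(\e^{-t\la/2}+\e^{-3t\la}).
\end{equation}
In the trace case, multiply \eqref{elem} by the squared eigenfunctions of $\tilde H$ and sum. In the mass case, use Parseval's identity. Either way,
\[\|\tilde v(t',\cdot)-\tilde v(t,\cdot)\|\le C\de\big(\|\tilde v(t/2,\cdot)\|+\|\tilde v(3t,\cdot)\|\big).\]
By Lemma \ref{L:fixed}, for $r\in[t/2,3t]$ we have $\tilde v(r,x)\to\omega(r/t)S(r,x;\ka\sqrt r)$ in $L^2(\Prob\otimes\mathrm dx)$, where
\[\omega(z)=z^{\theta-1}\e^{g^2z(\log z-\theta)/2\pi}.\]
Both $\omega$ and $1/\omega$ are bounded and Lipschitz on $[1/2,3]$, uniformly in $g$. Since $\|S\|_2\le C$, we obtain
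\begin{equation}\label{local}
\int_D\|\Delta_x\|_2^2\dd x\le C\de^2.
\end{equation}

\emph{Spatial averaging.} Define $\Delta_x^R$ in the same way as $\Delta_x$, but with the factor $\one_{\{\sup|X|\le R\}}$ inserted in every weight in \eqref{S}. By Lemma \ref{L:ker} and H\"older's inequality,
\[\|\Delta_x-\Delta^R_x\|_2\le C\e^{-cR^2},\qquad\Var\Big[\int_D(\Delta_x-\Delta_x^R)\dd x\Big]\le Ct\,\e^{-cR^2}.\]
The variable $\Delta_x^R$ depends only on the noise within distance $R\sqrt{2t}$ of $x$. So $\Delta_x^R$ and $\Delta_y^R$ are independent when $|x-y|>3R\sqrt t$, and \eqref{local} gives
\[\Var\Big[\int_D\Delta_x^R\dd x\Big]\le9\pi R^2t\int_D\|\Delta_x^R\|_2^2\dd x\le CR^2t\,(\de^2+\e^{-cR^2}).\]
Taking $R=\de^{-1/2}$ and using \eqref{intS}, we get
\[\big\|\sqrt{t'}\,Z(t';g\sqrt{1+\de})-\sqrt t\,Z(t;g)\big\|_2\le C\sqrt{t\de}.\]
The map $Z(t';\cdot)$ is bounded and Lipschitz on $\{|g|\le g_0/\sqrt2\}$, by \eqref{basic} and the choice of $g_0$. Hence
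\[\|Z(t';g)-Z(t;g)\|_2\le C\sqrt\de\qquad\text{for }g\in[-g_0/2,g_0/2].\]

\emph{Analytic continuation.} The $L^2$-valued map $g\mapsto Z(t';g)-Z(t;g)$ is analytic and bounded by $C$ on $\{|g|\le g_0\}$. Apply the two-constants theorem in the upper and lower half discs of radius $g_0/2$. Seen from points with $|g|\le g_0/4$, the diameter has harmonic measure at least $2\nu$, for an absolute constant $\nu>0$. So the map is bounded by $C\de^\nu$ on $\{|g|\le g_0/4\}$. Cauchy's estimate for its Taylor coefficients finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}-(1)}

Hypercontractivity gives $\|Y\|_p\le p^{m/2}\|Y\|_2$ for $p\ge2$ and $Y$ in the sum of the first $m$ Wiener chaoses. Fix $p>\max(2,2/\nu)$. By Lemma \ref{L:holder}, \eqref{basic}, and Kolmogorov's criterion, $Z_m$ has a continuous version with
\[\Big\|\sup_{[t,2t]}|Z_m|\Big\|_p\le C_1^m\qquad\text{for all }t>0.\]
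By orthogonality, the same is true of each chaos component of $Z_m$. Let $g_1=\min(g_0,1/2C_1)$. The variables
\[V_j=\sum_{m\ge1}g_1^m\sup_{[2^{-j-1},2^{-j}]}|Z_m|\]
satisfy $\|V_j\|_p\le1$. Almost surely they are all finite, and $V_j\le j$ for large $j$ by the Borel--Cantelli lemma.

Thus $\sum_m(\ka\sqrt t)^mZ_m(t)$ converges absolutely and locally uniformly on $(0,g_1^2/\ka^2)$. By Lemma \ref{L:fixed}, for each $t$ in this interval it equals
\[\frac{\msf F_\ka(t)-\E[\msf F_\ka(t)]}{\sqrt t\,\varrho_\ka(t)}\qquad\text{almost surely}.\]
The functions $\msf T_\ka$, $\msf M_\ka$, and their expectations are convex in $t$ and finite at a dense set of times, so they are continuous on this interval. Hence the identity holds for all $t$ simultaneously. This proves (1). It also shows that for every $N\ge1$, almost surely,
\begin{equation}\label{tail}
\sum_{m>N}\msf a_m(t)=O\big(t^{(N+2)/2}\log(1/t)\big).
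\end{equation}

\subsection{Proof of Theorem \ref{T1}-(2)}

We have $Z_1(t)=-\xi(h_t)$ with $h_t=f_{1,0}(t)$, and $h_t\to\one_D$ in $L^2$ by Lemma \ref{L:lim}. The rate can depend on $D$, so almost sure convergence needs an argument. We claim that $\{h_t:t\le1/2\}$ can be covered by $C\eta^{-C}$ balls of radius $\eta$ in $L^2(D)$, for every $\eta\le1/2$. Given this, Dudley's entropy theorem provides a version of $\xi$ that is uniformly continuous on $\{h_t:t\le1/2\}\cup\{\one_D\}$, and (2) follows.

For a bounded function $\zeta$,
\[\langle h_t,\zeta\rangle=\int_D\E\Big[\chi_{t,x}\int_0^1\zeta\big(x+\sqrt tX(r)\big)\dd r\Big]\dd x.\]
The Markov property and the symmetry of the Dirichlet heat kernel then give
\begin{equation}\label{h}
h_t(y)=\begin{cases}2\pi t\,\e^{-tH_0}(y,y)=\E[\chi_{t,y}]&\text{(trace)},\\[2pt] \int_0^1u_0(tr,y)\,u_0(t(1-r),y)\dd r&\text{(mass)}.\end{cases}
\end{equation}
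A monotone family of $[0,1]$-valued functions on $D$ is covered by $C\eta^{-2}$ balls of radius $\eta$, because $\|f-f'\|^2\le|\int f-\int f'|$ for any two of its members. This proves the claim in the mass case.

In the trace case, let $\de=\eta^2$. The pair $(X(r),X(1-r))_{r\le\de}$ has density at most $(1-2\de)^{-1}$ with respect to two independent Brownian motions. So the probability that $y+\sqrt tX$ stays in $D$ during $[0,\de]\cup[1-\de,1]$ is within $2\de$ of $u_0(\de t,y)^2$. If this event occurs and $\chi_{t,y}=0$, then the path or its reversal first leaves $D$ during $(\de,1/2]$. Each half of the bridge has density at most $2$ with respect to Brownian motion. Therefore
\[|h_t(y)-u_0(\de t,y)^2|\le2\de+4\big(u_0(\de t,y)-u_0(t,y)\big).\]
The left side is at most $1$, so
\begin{equation}\label{hclose}
\|h_t-u_0(\de t,\cdot)^2\|^2\le2\de\msf A+4\big(\msf M_0(\de t)-\msf M_0(t)\big).
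\end{equation}

Call $[2^{-j-1},2^{-j}]$ \emph{bad} if $\msf M_0(\de2^{-j-1})-\msf M_0(2^{-j})>\eta^2$. Since $\msf M_0$ is monotone and bounded by $\msf A$, these differences sum over $j$ to at most $C\log(1/\de)$. So there are at most $C\eta^{-3}$ bad intervals. By Lemma \ref{L:holder} with $m=1$, each is covered by $C\eta^{-1/\nu}$ balls of radius $\eta$. For all other $t$, \eqref{hclose} places $h_t$ within $C\eta$ of the monotone family $\{u_0(s,\cdot)^2:s>0\}$. This proves the claim.

\section{Theorem \ref{T1} Step 3: Gaussian Approximation}\label{S:3}

\subsection{Two General Lemmas}

In this section, constants may also depend on $m$.

\begin{lemma}\label{L:stein}
For $i\le d$, let $Y_i=\sum_{n=1}^mI_n(f_{i,n})$, where the kernels are symmetric, $\|f_{i,n}\|\le K$, and $\op{f_{i,n}}\le\de$. Let $G$ be a centered Gaussian vector with the same covariance as $Y$. If $h\in C^2(\R^d)$ has bounded second derivatives, then
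\[\big|\E[h(Y)]-\E[h(G)]\big|\le Cd^2K\de\,\max_{i,j}\|\partial_i\partial_jh\|_\infty.\]
\end{lemma}

\begin{proof}
The Gaussian interpolation bound of Nourdin and Peccati \cite[Theorem 6.1.2]{NP} bounds the left side by
\[\tfrac12\max_{i,j}\|\partial_i\partial_jh\|_\infty\sum_{i,j}\Var\big[\langle\mathrm DY_i,-\mathrm D\mathrm L^{-1}Y_j\rangle\big]^{1/2},\]
where $\mathrm D$ is the Malliavin derivative and $\mathrm L$ is the Ornstein--Uhlenbeck generator. By the product formula, the centered inner product is a linear combination of multiple integrals of the contractions $f_{i,n}\otimes_rf_{j,n'}$, with $1\le r\le\min(n,n')$ and $r<\max(n,n')$. Each contraction is a product of two operators. One has operator norm at most $\de$, and the other has Hilbert--Schmidt norm at most $K$. So each contraction has $L^2$ norm at most $K\de$.
\end{proof}

\begin{lemma}\label{L:LIL}
Let $Y(u)=\sum_{n=1}^mI_n(f_n(u))$, $u\ge1$, be a continuous process. Suppose that $\op{f_n(u)}\le C\e^{-u/2}$, that $\Var[Y(u)]\to\sigma^2\ge0$ as $u\to\infty$, and that $\|Y(u)-Y(u')\|_2\le C|u-u'|^\nu$ for $|u-u'|\le1$. Then, almost surely,
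\[\limsup_{u\to\infty}\frac{|Y(u)|}{\sqrt{2\log u}}\le\sigma.\]
Suppose also that $\E[Y(u)Y(u')]\to0$ as $\min(u,u',|u-u'|)\to\infty$. Then, almost surely, $\limsup_{u\to\infty}\pm Y(u)/\sqrt{2\log u}=\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma'>\sigma$. Lemma \ref{L:stein}, applied to a smooth cutoff, gives an $a>0$ such that
\[\Prob\big[|Y(u)|>\sigma'\sqrt{2\log u}\big]\le u^{-1-2a}\qquad\text{for large }u.\]
Place a grid of mesh $\lceil j^a\rceil^{-1}$ on each interval $[j,j+1]$. By the Borel--Cantelli lemma, $|Y(u)|\le\sigma'\sqrt{2\log u}$ at all but finitely many grid points. By hypercontractivity and Kolmogorov's criterion, the largest oscillation of $Y$ between neighboring grid points in $[j,j+1]$ has $L^p$ norm at most $C_pj^{-a\nu/2}$ for every large $p$. So this oscillation is eventually less than $1$, and the upper bound follows.

For the lower bound, assume $\sigma>0$ and fix $a\in(0,1/3)$. Choose $M$ so that, for all large $d$, the variables $Y(Mi)$ with $d\le i<2d$ have variances at least $(1-a)\sigma^2$ and covariances at most $a\sigma^2$. Let $G$ be the matching Gaussian vector, and let $y=\sigma\sqrt{2(1-3a)\log d}$. Since $\E[(G_i-G_j)^2]\ge2(1-2a)\sigma^2$ for $i\ne j$, the Sudakov--Fernique inequality and Gaussian concentration give $\Prob[\max_iG_i\le y+1]\to0$.

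Apply Lemma \ref{L:stein} to $h(z)=\prod_i\zeta(z_i-y)$, where $\zeta$ is a smooth function with $\one_{(-\infty,0]}\le\zeta\le\one_{(-\infty,1]}$. This gives
\[\Prob\big[\max_iY(Mi)\le y\big]\le\Prob\big[\max_iG_i\le y+1\big]+Cd^2\e^{-Md/2}\to0.\]
So almost surely $\max_iY(Mi)>y$ for infinitely many $d$. Since $\log(Mi)\sim\log d$, the lower bound follows as $a\to0$. The same argument applies to $-Y$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}-(3) and -(4)}

Write
\[Z_m=Z_m^\circ+Z_m'-\mu_m\xi(\one_D),\]
where $Z_m^\circ$ collects the terms with $n\ge2$. Then $Z_m'$ lies in the first chaos, and $\|Z_m'(t)\|_2\to0$ by Lemma \ref{L:lim}. The same lemma shows that, as $\max(t,t')\to0$,
\begin{equation}\label{cov}
\E[Z_m^\circ(t)Z^\circ_{m'}(t')]=\msf A\sum_{\substack{n\ge2\\ n+2k=m,\ n+2k'=m'}}n!\,\langle\Psi_{n,k}^t,\Psi_{n,k'}^{t'}\rangle+o(1).
\end{equation}
The sum depends only on $t/t'$, and it equals $\E[\mathcal Z_m(\log t)\mathcal Z_{m'}(\log t')]$. Also, $Z_m^\circ$ is orthogonal to $\xi(\one_D)$. Lemma \ref{L:stein} and \eqref{basic} now give the convergence of finite-dimensional distributions in (3). Tightness follows from Lemma \ref{L:holder} and hypercontractivity.

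The sum in \eqref{cov} vanishes as $t/t'\to0$, since the dilations of a function in $L^2(\R^{2n-2})$ tend weakly to zero. Hence Lemma \ref{L:LIL} applies to $Z_N^\circ(\e^{-u})$ with $\sigma^2=\msf A\sigma_N^2$, and to $Z_N'(\e^{-u})$ with $\sigma=0$. We conclude that
\[\limsup_{t\to0}\frac{\pm Z_N(t)}{\sqrt{2\log\log(1/t)}}=\sigma_N\sqrt{\msf A}\qquad\text{almost surely}.\]
Together with \eqref{tail} and the boundedness of the $b_k$, this proves (4). The proof of Theorem \ref{T1} is complete.

\section{Proof of Theorem \ref{T2}}\label{S:eig}

Fix a ball $\mathcal B$ that contains $\overline D$ in its interior. In the two lemmas below, constants depend only on $\ka$ and $\mathcal B$. Write $\la_j=\la_j(H_0)$, $\psi_j=\psi_j(H_0)$, and $Q(v)=\frac12\|\nabla v\|^2$. Let $Q_\de$ be the quadratic form of $H_{\ka,\de}+\msf c_{\ka,\de}$. Since the Dirichlet heat kernel is dominated by $p_t$,
\begin{equation}\label{localweyl}
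\sum_{\la_j\le\mu}\psi_j(x)^2\le\e\,p_{1/\mu}(0)\le\mu,\qquad\text{and so}\qquad\msf N_0(\mu)\le\msf A\mu.
\end{equation}
Since $D$ contains a square, it follows that $\la_n\asymp n$.

\subsection{Removing the Small Scales}

\begin{lemma}\label{L:exp}
Let $0<\de<\eps<1/2$ and $W=-\frac\ka2\int_\de^\eps\xi_r\dd r$. With probability at least $1-C\eps^{1/9}$, every $v\in H^1_0(D)$ satisfies
\begin{align*}
\big|\|\e^Wv\|^2-\|v\|^2\big|&\le C\eps^{1/8}\|v\|^2,\\
\big|Q_\de(\e^Wv)-Q(v)-\ka\langle\xi_\eps,v^2\rangle\big|&\le C\eps^{1/8}Q(v)+C\log(1/\eps)\|v\|^2.
\end{align*}
\end{lemma}

\begin{proof}
Since $\partial_r\xi_r=\frac14\Delta\xi_r$, we have $\frac12\Delta W=\ka(\xi_\de-\xi_\eps)$. Since $\E[\xi_r(x)\xi_{r'}(y)]=p_{(r+r')/2}(x-y)$,
\[\E\big[|\nabla W|^2\big]=\frac{\ka^2}\pi\int_{[\de,\eps]^2}\frac{\mathrm dr\dd r'}{(r+r')^2}=\frac{\ka^2}\pi\log\frac{(\eps+\de)^2}{4\eps\de}.\]
Let $\Theta=|\nabla W|^2-\E[|\nabla W|^2]$. An integration by parts gives
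\begin{equation}\label{form}
Q_\de(\e^Wv)=\int_D\e^{2W}\Big(\tfrac12|\nabla v|^2+\big(\ka\xi_\eps+c'-\tfrac12\Theta\big)v^2\Big),
\end{equation}
where $c'=\frac{\ka^2}{2\pi}\log\frac{4\eps}{(\eps+\de)^2}$. Note that $0\le c'\le C\log(1/\eps)$.

The law of the smooth stationary Gaussian field $\sqrt r\,\xi_r(\sqrt r\,\cdot)$ does not depend on $r$, and $\mathcal B/\sqrt r$ is covered by $C/r$ unit squares. Hence
\[\E\Big[\sup_{\mathcal B}|\xi_r|+\sqrt r\sup_{\mathcal B}|\nabla\xi_r|\Big]\le C\sqrt{\log(1/r)/r},\qquad r<1/2.\]
We also have $\Var[W(x)]\le C\eps$. By Gaussian concentration, outside an event of probability $C\eps$,
\begin{equation}\label{sup}
\sup_{\mathcal B}|W|\le C\sqrt{\eps\log(1/\eps)},\qquad\sup_{\mathcal B}|\xi_\eps|\le C\sqrt{\log(1/\eps)/\eps}.
\end{equation}
On this event, $|\e^{2W}-1|\le C\eps^{1/8}$ and $|(\e^{2W}-1)\xi_\eps|\le C\log(1/\eps)$. This handles every term in \eqref{form} except the one with $\Theta$.

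By interpolation, the $3/4$-H\"older seminorm of $\xi_r$ on $\mathcal B$ has mean at most $Cr^{-7/8}\sqrt{\log(1/r)}$. So that of $W$ is at most $1$ outside an event of probability $C\eps^{1/9}$. Multiplication by a $C^{3/4}$ function is bounded on $H^{1/2}$, and $W^{1,4/3}(\R^2)\subset H^{1/2}(\R^2)$. Therefore
\[\|\e^{2W}v^2\|_{H^{1/2}}\le C\|v^2\|_{W^{1,4/3}}\le C\big(Q(v)+\|v\|^2\big).\]

Next, the bound $|\partial_i\partial_jp_s(x)|\le Cs^{-2}\e^{-|x|^2/4s}$ gives
\[\big|\E[\partial_iW(x)\partial_jW(y)]\big|\le Ck\big(|x-y|/\sqrt\eps\big),\qquad k(z)=\int_0^1\e^{-z^2/4s}\frac{\mathrm ds}s.\]
By Wick's formula, $|\E[\Theta(x)\Theta(y)]|\le Ck(|x-y|/\sqrt\eps)^2$. The kernel of $(1-\Delta)^{-1/2}$ is $\e^{-|x|}/2\pi|x|$, and $k\in L^2(0,\infty)$. Thus
\[\E\big[\|\one_{\mathcal B}\Theta\|^2_{H^{-1/2}}\big]\le C\int_{\R^2}k\big(|x|/\sqrt\eps\big)^2\frac{\mathrm dx}{|x|}\le C\sqrt\eps.\]
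So $\|\one_{\mathcal B}\Theta\|_{H^{-1/2}}\le\eps^{1/8}$ outside an event of probability $C\eps^{1/4}$. By duality, the $\Theta$ term in \eqref{form} is then at most $C\eps^{1/8}(Q(v)+\|v\|^2)$.
\end{proof}

\subsection{Matrix Concentration}

Given $\la\ge2$ and $\eta\ge1$, set
\[\eps=\la^{-27},\qquad w_j=|\la_j-\la|+\eta,\qquad\mathfrak m(\la,\eta)=\sup_{x\in D}\sum_{\la_j\le\eps^{-2}}\frac{\psi_j(x)^2}{w_j}.\]

\begin{lemma}\label{L:matrix}
There is a constant $C_0$ with the following property. If
\begin{equation}\label{cond}
\eta\ge C_0\,\mathfrak m(\la,\eta)\log\la,
\end{equation}
then with probability at least $1-C\la^{-3}$, every $v=\sum_jv_j\psi_j\in H^1_0(D)$ satisfies
\[\ka|\langle\xi_\eps,v^2\rangle|\le\frac14\sum_jw_jv_j^2+C\la^{-3}\big(Q(v)+\|v\|^2\big).\]
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the $J\le\msf A\la^{54}$ eigenfunctions with $\la_j\le\eps^{-2}$. Then $\|v-\Pi v\|\le\eps Q(v)^{1/2}$. On the event \eqref{sup}, replacing $v$ by $\Pi v$ therefore changes $\langle\xi_\eps,v^2\rangle$ by at most $C\la^{-3}(Q(v)+\|v\|^2)$. It remains to show that the symmetric Gaussian $J\times J$ matrix
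\[M_{jk}=(w_jw_k)^{-1/2}\langle\xi_\eps,\psi_j\psi_k\rangle\]
has norm at most $1/4\ka$.

For $a\in\R^J$, let $f=\sum_ja_jw_j^{-1/2}\psi_j$. Convolution with $p_{\eps/2}$ is a contraction of $L^2$, so
\[\E\big[|Ma|^2\big]=\sum_{k\le J}\frac{\Var\big[\langle\xi_\eps,f\psi_k\rangle\big]}{w_k}\le\int_Df^2\sum_{k\le J}\frac{\psi_k^2}{w_k}\le\frac{\mathfrak m(\la,\eta)}\eta|a|^2.\]
Thus $\|\E[M^2]\|\le\mathfrak m(\la,\eta)/\eta$. For any centered symmetric Gaussian $J\times J$ matrix, \cite[Theorem 4.1]{Tro} gives
\[\Prob\big[\|M\|\ge y\big]\le2J\exp\big(-y^2/2\|\E[M^2]\|\big).\]
Take $y=1/4\ka$ and $C_0=32\cdot57\ka^2$.
\end{proof}

\subsection{Proof of the Upper Bounds}

Let $\la=\la_n$ with $n$ large, and suppose that $\eta\in[1,\la]$ satisfies \eqref{cond}. Fix $\de<\eps$. By the two lemmas, with probability at least $1-C\la^{-3}$, every $v\in H_0^1(D)$ satisfies $\|\e^Wv\|^2=(1+O(\la^{-3}))\|v\|^2$ and
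\[\Big|Q_\de(\e^Wv)-\sum_j\la_jv_j^2\Big|\le\sum_j\Big(\tfrac14|\la_j-\la|+\tfrac\eta4+C\la^{-3}\la_j+C\log\la\Big)v_j^2.\]
The maps $s\mapsto s\pm(\frac14|s-\la|+C\la^{-3}s)$ are increasing. It follows that
\begin{align*}
Q_\de(\e^Wv)&\le\big(\la+\tfrac\eta4+C\log\la\big)\|\e^Wv\|^2&&\text{if }v_j=0\text{ for all }j>n,\\
Q_\de(\e^Wv)&\ge\big(\la-\tfrac\eta4-C\log\la\big)\|\e^Wv\|^2&&\text{if }v_j=0\text{ for all }j<n.
\end{align*}
Multiplication by $\e^W$ is a bijection of $H^1_0(D)$. So the min-max principle gives
\[\big|\la_n(H_{\ka,\de})+\msf c_{\ka,\de}-\la\big|\le\tfrac\eta4+C\log\la.\]
All constants are independent of $\de$. Letting $\de\to0$ and using Assumption \ref{A}, we get
\begin{equation}\label{rigid}
\Prob\big[|d_n|>\eta+C\log\la_n\big]\le C\la_n^{-3}.
\end{equation}
This is summable in $n$, so it only remains to choose $\eta$.

By \eqref{localweyl}, each dyadic block of eigenvalues above $2\la$ contributes at most $4$ to $\mathfrak m$. These blocks contribute $O(\log\la)$ in total. We now bound the contribution of the eigenvalues below $2\la$.

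\emph{General $D$.} By \eqref{localweyl}, they contribute at most $2\la/\eta$. So \eqref{cond} holds with $\eta=C\sqrt{\la\log\la}$. This proves Theorem \ref{T2}-(1).

\emph{Smooth $\partial D$.} Sogge's spectral cluster estimate for the Dirichlet Laplacian \cite{Sog} states that
\[\sup_{x\in D}\sum_{\sqrt{\la_j}\in[\mu,\mu+1]}\psi_j(x)^2\le C_D(1+\mu),\qquad\mu\ge0.\]
The eigenvalues below $\la/2$ contribute at most $1$, by \eqref{localweyl}. Cutting $[\la/2,2\la]$ into intervals of length $\sqrt\la$ gives
\[\mathfrak m(\la,\eta)\le C\sum_{0\le i\le\sqrt\la}\frac{\sqrt\la}{i\sqrt\la+\eta}+C\log\la\le\frac{C\sqrt\la}\eta+C\log\la.\]
So \eqref{cond} holds with $\eta=C\la^{1/4}\sqrt{\log\la}$.

\emph{The square.} The product eigenfunctions are uniformly bounded. By the divisor bound for sums of two squares, each unit interval in $[0,2\la]$ contains at most $\la^{o(1)}$ eigenvalues. Hence $\mathfrak m(\la,\eta)\le\la^{o(1)}$ for $\eta\ge1$, and \eqref{cond} holds with $\eta=\la^{o(1)}$. This completes the proof of Theorem \ref{T2}-(2).

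\subsection{Proof of Optimality}

For an open set $U$, let $\la_n(U)$ be the $n^{\mathrm{th}}$ Dirichlet eigenvalue of $-\frac12\Delta$ on $U$. We build simply connected polygons $D_0\subset D_1\subset\cdots$ inside $(0,1)\times(-1,1)$, together with energies $\La_j$ and indices $n_j$. We start from $D_0=(0,1)\times(-1,0)$ and $n_0=1$. Step $j$ only adds points of the strip $(2^{-j},2^{1-j})\times[0,1)$.

Let $N$ be the eigenvalue counting function of $D_{j-1}$. By \eqref{localweyl}, $N(\mu)\le2\mu$. By the pigeonhole principle, there are arbitrarily large $\La$ such that
\begin{equation}\label{pigeon}
N(\La)-N(\La-\La^{0.6})\le C\La^{0.6},
\end{equation}
with an absolute constant $C$. Choose such a $\La=\La_j>\max(2^j,\la_{n_{j-1}}(D_{j-1}))$. Take it so large that the strip contains at least $\La^{0.9}$ squares of side $\pi/\sqrt\La$, arranged in columns, with closures disjoint from each other and from $\overline{D_{j-1}}$. Each square has lowest eigenvalue $\La$.

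Let $U_j$ be the union of $D_{j-1}$ and these squares, and let $n_j=N(\La)+1$. Then $\la_{n_j}(U_j)=\La$, and $\la_n(U_j)=\la_n(D_{j-1})$ for $n\le n_{j-1}$. Form $D_j$ by running a thin vertical corridor from $D_0$ through each column. As the corridors shrink, each eigenvalue converges to the corresponding eigenvalue of $U_j$. This follows from Rellich's theorem, because an $H^1(\R^2)$ function that vanishes almost everywhere outside the Lipschitz set $U_j$ belongs to $H^1_0(U_j)$. Choose the corridors so that the first $n_j$ eigenvalues drop by at most $2^{-j}$.

The set $D=\bigcup_jD_j$ is bounded and simply connected, and $\la_n(D)=\lim_j\la_n(D_j)$. Hence
\begin{equation}\label{target}
\La_j-1\le\la_{n_j}(D)\le\La_j,\qquad n_j\le3\La_j.
\end{equation}

Now let $\La=\La_j$ and $\eps=\La^{-27}$. The following statements hold with probability tending to one as $j\to\infty$. Let $V_1$ be spanned by the eigenfunctions of $D_{j-1}$ with eigenvalue at most $\La-\La^{0.6}$. Apply Lemma \ref{L:matrix} on $D_{j-1}$ with $\la=\La$ and $\eta=C\sqrt{\La\log\La}$; its constants do not depend on $j$. It gives
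\[Q(v)+\ka\langle\xi_\eps,v^2\rangle\le\big(\La-\tfrac12\La^{0.6}\big)\|v\|^2,\qquad v\in V_1.\]

Let $e_i$ be the normalized ground states of the new squares. The variables $\xi(e_i^2)$ are independent centered Gaussians with variance at least $\La/\pi^2$. For a small absolute constant $c>0$, each is below $-2c\sqrt{\La\log\La}$ with probability at least $\La^{-0.1}$. By Chebyshev's inequality, at least $\La^{0.8}/2$ of them are below this level. Let $V_2$ be spanned by the corresponding $e_i$. There are at most $\La$ squares, and
\[\Var\big[\xi(e_i^2)-\langle\xi_\eps,e_i^2\rangle\big]\le C\eps\|\nabla(e_i^2)\|^2\le C\eps\La^2.\]
So all these differences are at most $1$ in absolute value.

The supports of the $e_i$ are disjoint from each other and from $D_{j-1}$. Therefore every $v\in V_1\oplus V_2$ satisfies $Q(v)\le\La\|v\|^2$ and
\[Q(v)+\ka\langle\xi_\eps,v^2\rangle\le\big(\La-c\ka\sqrt{\La\log\La}\big)\|v\|^2.\]
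By \eqref{pigeon}, $\dim(V_1\oplus V_2)\ge n_j$. We apply Lemma \ref{L:exp} on $D$ and the min-max principle, and then let $\de\to0$ as before. With probability tending to one,
\[\la_{n_j}(H_\ka)\le\La_j-c\ka\sqrt{\La_j\log\La_j}+C\log\La_j.\]
This inequality therefore holds for infinitely many $j$ almost surely. In view of \eqref{target}, Theorem \ref{T2}-(3) follows.

\section{Proof of Applications}\label{S:cor}

\subsection{Proof of Corollary \ref{C1}}

We have $b_1(t)\to\msf A\,\E[\ga]=0$. So Theorem \ref{T1} and \eqref{tail} give
\[\sum_{m\ge1}\msf a_m(t)=-\ka t\,\xi(\one_D)+o(t),\]
almost surely and in $L^2$. Insert this in \eqref{main}, and use $\msf F_0(t)\to\msf A$ together with
\[\varrho_\ka(t)=1+\tfrac{\ka^2}{2\pi}t(\log t-\theta)+O(t^2\log^2t).\]

\subsection{Proof of Corollary \ref{C2}}

By \eqref{h}, $Z_1(t)=-\xi(\one_D)+\xi(q_t)$. We have $q_t(x)\le C\e^{-c\,\mathrm{dist}(x,\partial D)^2/t}$, so
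\[\int_Dq_t\le\int_Dq_t^{1/2}\le C\sqrt t.\]
Since $\E[\ga]=0$, the Cauchy--Schwarz inequality gives $|b_1(t)|\le\|\ga\|_2\int_Dq_t^{1/2}=O(\sqrt t)$. The expansion now follows from Theorem \ref{T1}-(1), Theorem \ref{T1}-(4) with $N=2$, and the classical formula \cite{Kac}
\[\msf T_0(t)=\tfrac{\msf A}{2\pi t}-\tfrac{\msf L}{4\sqrt{2\pi t}}+O(1).\]

Let $x$ lie at distance $r\sqrt t$ from a fixed boundary point, along the inner normal. After rescaling by $1/\sqrt t$, the domain converges locally to a half plane. The reflection principle then gives $q_{at}(x)\to\e^{-2r^2/a}$ for each $a>0$. By dominated convergence in normal coordinates,
\[\frac{\langle q_{at},q_{a't}\rangle}{(aa')^{1/4}\sqrt t}\to\frac{\msf L}{(aa')^{1/4}}\int_0^\infty\e^{-2r^2(1/a+1/a')}\dd r=\frac{\sqrt\pi\,\msf L}4\cosh\big(\tfrac12\log\tfrac a{a'}\big)^{-1/2}.\]
Applying \eqref{elem} to $H_0$ gives $|q_{(1+\de)t}-q_t|\le C\de$ pointwise, and so
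\[\|q_{(1+\de)t}-q_t\|^2\le C\de\int_D(q_{(1+\de)t}+q_t)\le C\de\sqrt t.\]
Finally, for $s<t$ we have $(st)^{-1/4}\langle q_s,q_t\rangle\le(st)^{-1/4}\int_Dq_s\le C(s/t)^{1/4}$. These three facts give the convergence in distribution. They also verify the hypotheses of Lemma \ref{L:LIL} for $Y(u)=\e^{u/4}\xi(q_{\exp(-u)})$, with $\sigma^2=\sqrt\pi\,\msf L/4$.

\subsection{Proof of Corollary \ref{C3}}

Since $\la_n(H_0)\asymp n$, \eqref{sandwich} follows from Theorem \ref{T2}. For smooth $\partial D$ we have $r(\la)=o(\sqrt\la)$. The two remaining formulas hold for $\msf N_0$, under the stated hypotheses, by the theorems of Seeley \cite{See} and Ivrii \cite{Ivr} respectively. They pass to $\msf N_\ka$ by \eqref{sandwich}.

\end{document}
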